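\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Variations of GIT quotients for pairs, a proof by facets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L24 (Primary), 14J70, 52B20 (Secondary)}

\begin{abstract}
We give a short proof of the theorems of Gallardo and Martinez-Garcia which describe the walls, the intervals of stability and the maximal non-stable families in the GIT problem for a hypersurface together with a hyperplane. We attach to the equation of the hypersurface a polyhedron which depends neither on the hyperplane nor on the polarization. The normals to its facets belong to their fundamental set of one-parameter subgroups, and both theorems follow by intersecting the polyhedron with a line.
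\end{abstract}

\maketitle

\section{Introduction}

A moduli space built by Geometric Invariant Theory (GIT) changes with the polarization, although only finitely many times \cite{Th,DH,Sch03}. To work with a particular moduli problem one needs to know where the changes can happen and which objects fail to be stable. R.~Laza answered these questions for a plane curve and a line \cite{La}. P.~Gallardo and J.~Martinez-Garcia answered them for pairs $(X,H)$ consisting of a hypersurface of degree $d$ and a hyperplane in $\mathbb P^{n+1}$ \cite{GMG}, and their method was later extended to complete intersections \cite{Pa}.

In this article we deduce the two main results of \cite{GMG} from a single lemma. Stability of pairs depends on a parameter $t\geq 0$, and the \emph{walls} are $0$ and the values of $t$ at which it changes (see Section \ref{sec:setting}). Both results are expressed through an explicit finite set $S_{n,d}$ of one-parameter subgroups, recalled in Definition \ref{def:S}.

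\begin{theorem}[{\cite[Theorem 1.1]{GMG}}]\label{thm:walls}
Every wall belongs to the finite set
\[
W_{n,d}=\left\{\left.-\frac{\langle m,\lambda\rangle}{\langle x_i,\lambda\rangle}\ \right|\ m\text{ a monomial of degree }d,\ \lambda\in S_{n,d},\ \langle x_i,\lambda\rangle\neq0\right\},
\]
and the largest wall is $t_{n,d}=\frac d{n+1}$. The set of $t\geq0$ for which a given pair is $t$-semistable is either empty or an interval $[a,b]$ whose ends are walls. If the pair is stable for some value of the parameter, then the $t>0$ for which it is $t$-stable are exactly those in $(a,b)$.
\end{theorem}

The condition $t>0$ in the last sentence is implicit in \cite[Theorem 1.1]{GMG} and explicit in \cite[Corollary 3.3]{GMG}. It is needed, since a pair is $0$-stable whenever $X$ is a stable hypersurface.

The second result lists the equations of the pairs which are not stable. It uses the pairs of sets of monomials $N_t^\oplus(\lambda,x_i)$ and $N_t^+(\lambda,x_i)$ of Definition \ref{def:N}.

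\begin{theorem}[{\cite[Theorem 1.4]{GMG}}]\label{thm:families}
Let $t\geq0$. A pair fails to be $t$-stable if and only if, after a change of coordinates in $\mathrm{SL}(n+2)$, its monomials lie in $N^\oplus_t(\lambda,x_i)$ for some $\lambda\in S_{n,d}$ and some $i$. Those $N^\oplus_t(\lambda,x_i)$ which are maximal under inclusion define finitely many families of non-$t$-stable pairs, and every non-$t$-stable orbit meets one of these families. The same statements hold for $t$-unstable pairs and the sets $N^+_t(\lambda,x_i)$.
\end{theorem}

Our proof separates the roles of $X$ and of $(H,t)$. Adding the cone of positive roots to the Newton polytope of $X$ gives a polyhedron $\Gamma(X)$. The hyperplane gives a point $p_t(H)$, which moves along a line as $t$ varies (see Section \ref{sec:facet}).

\begin{lemma}[Facet Criterion]\label{lem:facet}
For a pair $(X,H)$ and $t\geq0$, with Hilbert--Mumford function $\mu_t$, the following are equivalent:
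\begin{enumerate}[(i)]
\item $\mu_t(X,H,\lambda)\leq0$ for all normalized one-parameter subgroups $\lambda$;
\item $\mu_t(X,H,\lambda)\leq0$ for all $\lambda\in S_{n,d}$;
\item $p_t(H)\in\Gamma(X)$.
\end{enumerate}
The same holds with strict inequalities in (i), (ii) and the interior of $\Gamma(X)$ in (iii).
\end{lemma}

In \cite{GMG}, the set $S_{n,d}$ is reached by subdividing the space of one-parameter subgroups into regions where $\mu_t$ is linear and descending by induction on their dimension. A second convexity argument, the Centroid Criterion, is combined with Mukai's order on monomials to analyse the last wall, and a classification of maximal destabilized sets gives the families. We need none of these steps. The cone makes $\Gamma(X)$ full-dimensional and forces the normals to its facets to be normalized. The $n$ equations in the definition of $S_{n,d}$ then say only that a facet has dimension $n$.

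Several of the ideas we use come from earlier work. The closest is Laza's picture for $n=1$, in which a translated Newton diagram is compared with the centre of a triangle \cite[Remark 2.11]{La}. Condition (iii) is a form of that picture in any dimension, and a variant of the state polytope criterion \cite[Theorem 9.2]{Do} and of \cite[Lemma 1.5]{GMG}. Obtaining intervals from linearity in $t$, and the bound $t_{n,d}$ from the position $H=\{x_0=0\}$, follows \cite[\S2]{La} and \cite{GMG}. Hyperplanes spanned by weights also give finite lists of tests in \cite{VW,GMMS}, and the dual description by edges of cones is used in \cite{Sch04}. Our contribution is to read $S_{n,d}$ directly from the facets of $\Gamma(X)$, so that finiteness and the polyhedral criterion have one proof.

\subsection{Conventions and notation}
The ground field $\mathbb K$ is algebraically closed, of any characteristic, and $G=\mathrm{SL}(n+2,\mathbb K)$. We assume $n\geq1$ and $d\geq2$. This is used only for the two extreme walls, in the last two paragraphs of the proof of Theorem \ref{thm:walls}.

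We fix coordinates $x_0,\dots,x_{n+1}$ and write $\Xi_d$ for the set of monomials of degree $d$. A monomial is identified with its vector of exponents in $\R^{n+2}$, so that $x_j$ is the basis vector $e_j$. A one-parameter subgroup $\lambda(s)=\mathrm{Diag}(s^{r_0},\dots,s^{r_{n+1}})$ of $G$ is identified with the integral vector $(r_0,\dots,r_{n+1})$, where $\sum r_j=0$. It is \emph{normalized} if it is non-zero and $r_0\geq\dots\geq r_{n+1}$. The \emph{weight} of a monomial $v$ is the scalar product $\langle v,\lambda\rangle$.

Given a pair $(X,H)$, let $\mathcal X$ and $\mathcal H$ be the sets of monomials which occur in their equations, and let $i(H)$ be the largest $i$ such that $x_i\in\mathcal H$.

\section{VGIT setting}\label{sec:setting}

Pairs are parametrized by a product of two projective spaces. Let $F$ and $h$ be equations of $X$ and $H$. For the polarization $\mathcal O(k,l)$, the Hilbert--Mumford function is the least weight occurring in $F^{\otimes k}\otimes h^{\otimes l}$. Divide it by $k$ and put $t=l/k$. For normalized $\lambda$ the result is
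\begin{equation}\label{eq:mu}
\mu_t(X,H,\lambda)=\min_{v\in\mathcal X}\langle v,\lambda\rangle+t\,r_{i(H)}.
\end{equation}
We use this formula for all real $t\geq0$.

\begin{definition}\label{def:stable}
A pair $(X,H)$ is \emph{$t$-semistable} (respectively \emph{$t$-stable}) if $\mu_t(gX,gH,\lambda)\leq0$ (respectively $<0$) for all $g\in G$ and all normalized $\lambda$. Pairs which are not $t$-semistable are called \emph{$t$-unstable}. The \emph{walls} are $0$ and those $t>0$ having no neighbourhood on which both the semistable locus and the stable locus are constant.
\end{definition}

Every non-trivial one-parameter subgroup of $G$ is conjugate to a normalized one, so this is the notion of stability in \cite[Definition 2.4]{GMG}. For rational $t>0$ it agrees with GIT stability by the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}. Since a GIT quotient is determined by its semistable locus, it can change only at a wall.

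\begin{definition}[{\cite[Definition 3.1]{GMG}}]\label{def:S}
Put $\alpha_j=e_j-e_{j+1}$ for $0\leq j\leq n$. Consider the finitely many linear systems
\begin{equation}\label{eq:system}
\gamma_0=1,\qquad \sum_{j=0}^{n+1}\gamma_j=0,\qquad \langle u_1,\gamma\rangle=\dots=\langle u_n,\gamma\rangle=0,
\end{equation}
in which each $u_k$ is one of the $\alpha_j$ or a difference of two elements of $\Xi_d$. Whenever such a system has a unique solution $\gamma$, and $\gamma_0\geq\dots\geq\gamma_{n+1}$, take the least positive multiple of $\gamma$ with integer entries. The normalized subgroups obtained in this way form the \emph{fundamental set} $S_{n,d}$.
\end{definition}

\section{Facet Criterion}\label{sec:facet}

We work in the affine space $A=\{y\in\R^{n+2}\mid\sum y_j=d\}$, of dimension $n+1$. Define a subset and a point of $A$ by
\[
\Gamma(X)=\Conv(\mathcal X)+\sum_{j=0}^n\R_{\geq0}\,\alpha_j,
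\qquad
p_t(H)=\frac{d+t}{n+2}\,(1,\dots,1)-t\,e_{i(H)}.
\]
The $\alpha_j$ are a basis of the directions of $A$, so $\Gamma(X)$ is a closed convex set with non-empty interior in $A$.

Let $\gamma\neq0$ satisfy $\sum\gamma_j=0$. The form $\langle-,\gamma\rangle$ is bounded below on $\Gamma(X)$ exactly when $\gamma_0\geq\dots\geq\gamma_{n+1}$. In that case it attains its minimum along the \emph{face}
\begin{equation}\label{eq:face}
\Conv(\mathcal X_\gamma)+\sum_{\langle\alpha_j,\gamma\rangle=0}\R_{\geq0}\,\alpha_j,
\end{equation}
where $\mathcal X_\gamma$ is the set of elements of $\mathcal X$ on which the form is least. In particular there are finitely many faces. A face of dimension $n$ is a \emph{facet}. We call $\gamma$ its \emph{normal} and $\langle y,\gamma\rangle\geq\min_{\Gamma(X)}\langle-,\gamma\rangle$ its \emph{inequality}.

Like any full-dimensional polyhedron, $\Gamma(X)$ is cut out by the inequalities of its facets. We recall the standard argument. Given $p\in A\setminus\Gamma(X)$, choose an interior point $q$ of $\Gamma(X)$ outside the finitely many proper affine subspaces spanned by $p$ and a face of dimension less than $n$. The segment from $q$ to $p$ leaves $\Gamma(X)$ at a point $z$, and a supporting hyperplane at $z$ cuts out a face. As $q$ is on the line through $p$ and $z$, this face is a facet. Its inequality is strict at $q$ and an equality at $z$, so it fails at $p$.

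\begin{proof}[Proof of Lemma \ref{lem:facet}]
For normalized $\lambda$ we have $\langle p_t(H),\lambda\rangle=-t\,r_{i(H)}$, so \eqref{eq:mu} reads
\begin{equation}\label{eq:key}
\mu_t(X,H,\lambda)=\min_{y\in\Gamma(X)}\langle y-p_t(H),\lambda\rangle.
\end{equation}
Hence (iii) implies (i): take $y=p_t(H)$ or, in the strict case, $y=p_t(H)-\varepsilon\lambda$ with $\varepsilon>0$ small. Clearly (i) implies (ii).

Assume (ii) and let $\gamma$ be the normal of a facet. Its entries are non-increasing, have sum zero and do not all vanish, so we may scale it to have $\gamma_0=1$. By \eqref{eq:face}, the directions of the facet have a basis $u_1,\dots,u_n$ consisting of differences of monomials and of vectors $\alpha_j$. The orthogonal complement of this basis in the space $\sum y_j=0$ is the line $\R\gamma$. Thus $\gamma$ is the unique solution of \eqref{eq:system}, and a positive multiple of $\gamma$ belongs to $S_{n,d}$. By (ii) and \eqref{eq:key}, the point $p_t(H)$ satisfies the inequality of every facet, so it lies in $\Gamma(X)$. In the strict case it satisfies these finitely many inequalities strictly, so it lies in the interior.
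\end{proof}

\section{Walls and intervals of stability}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
Given $(X,H)$, let $\Phi$ be the set of functions $t\mapsto\mu_t(gX,gH,\lambda)$ with $g\in G$ and $\lambda\in S_{n,d}$. By Lemma \ref{lem:facet}, the pair is $t$-semistable (respectively $t$-stable) if and only if all members of $\Phi$ are $\leq0$ (respectively $<0$) at $t$. By \eqref{eq:mu}, each member has the form
\[
t\longmapsto\langle m,\lambda\rangle+t\langle x_i,\lambda\rangle,\qquad m\in\Xi_d,\quad\lambda\in S_{n,d}.
\]
So $\Phi$ is finite, and each member is either constant or has its only zero in $W_{n,d}$. On an interval which avoids $W_{n,d}$, no pair changes its stability. Therefore all positive walls belong to $W_{n,d}$.

Choose $g$ with $gH=\{x_0=0\}$. The coordinate $y_0$ is non-negative on $\Gamma(gX)$, and its value at $p_t(gH)$ is $\frac{d-(n+1)t}{n+2}$. By Lemma \ref{lem:facet}, no pair is $t$-semistable for $t>t_{n,d}$, and so no wall exceeds $t_{n,d}$. The set of $t\geq0$ where all members of $\Phi$ are $\leq0$ is thus closed, convex and bounded. If it is not empty, it is an interval $[a,b]$, whose ends are walls by definition.

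Suppose that the pair is stable for some value of the parameter. Then no member of $\Phi$ is identically zero. Being affine and $\leq0$ on $[a,b]$, each member is negative on $(a,b)$. Conversely, the set of $t>0$ where all members are negative is open and contained in $[a,b]$, hence in $(a,b)$.

Only the two extreme walls remain. The subgroup $\lambda=(1,0,\dots,0,-1)$ belongs to $S_{n,d}$: in \eqref{eq:system}, use $\alpha_1,\dots,\alpha_{n-1}$ and the difference of the monomials $x_0x_1^{d-2}x_{n+1}$ and $x_1^d$. Taking $m=x_1^d$ and $i=0$ gives $0\in W_{n,d}$.

To see that $t_{n,d}$ is a wall, it is enough to find a $t_{n,d}$-semistable pair. A smooth hypersurface $\{f=0\}\subset\mathbb P^n$ of degree $d\geq2$ is semistable, because its discriminant is non-zero (\cite[Chapter 4, \S2]{MFK}; see \cite{De} for the discriminant in any characteristic). This means that, whatever integer weights are given to the variables, some monomial of $f$ has weight at most $d$ times their average. Take any pair for which $X\cap H$ is a smooth hypersurface of $H$, let $\lambda$ be normalized and put $i=i(H)$. On $H$, the variable $x_i$ is a linear combination of the $x_j$ with $j<i$. Substituting it into the equation of $X$ lowers no weight, and gives an equation $f$ of $X\cap H$ in the other $n+1$ variables. Hence
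\[
\min_{v\in\mathcal X}\langle v,\lambda\rangle\leq\frac d{n+1}\sum_{j\neq i}r_j=-t_{n,d}\,r_i,
\]
that is, $\mu_{t_{n,d}}(X,H,\lambda)\leq0$. The same applies to every $(gX,gH)$, so the pair is $t_{n,d}$-semistable.
\end{proof}

\section{Families of non-stable and unstable pairs}

\begin{definition}[{\cite[Lemma 5.2]{GMG}}]\label{def:N}
For a normalized $\lambda$ and $0\leq i\leq n+1$, let
\[
N^\oplus_t(\lambda,x_i)=\bigl(\{v\in\Xi_d\mid\langle v,\lambda\rangle+t\,r_i\geq0\},\ \{x_0,\dots,x_i\}\bigr),
\]
and define $N^+_t(\lambda,x_i)$ in the same way with a strict inequality. We discard those whose first component is empty. Inclusions are understood componentwise, and the \emph{family} defined by such a set consists of the pairs for which $(\mathcal X,\mathcal H)$ is contained in it.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:families}]
For normalized $\lambda$ we have
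\begin{equation}\label{eq:N}
\mu_t(X,H,\lambda)\geq0\iff(\mathcal X,\mathcal H)\subseteq N^\oplus_t(\lambda,x_i)\ \text{ for some }i.
\end{equation}
From left to right, take $i=i(H)$ in \eqref{eq:mu}. From right to left, note that $i(H)\leq i$, so that $t\,r_{i(H)}\geq t\,r_i$.

By Lemma \ref{lem:facet}, a pair fails to be $t$-stable if and only if $\mu_t(gX,gH,\lambda)\geq0$ for some $g\in G$ and $\lambda\in S_{n,d}$. Together with \eqref{eq:N}, this is the first assertion. The second follows because the sets $N^\oplus_t(\lambda,x_i)$ with $\lambda\in S_{n,d}$ are finite in number, so each lies in a maximal one. For $t$-unstable pairs, replace ``$\geq0$'' by ``$>0$'' and $N_t^\oplus$ by $N_t^+$.
\end{proof}

\begin{remark}
The maximal sets are the same whether $\lambda$ runs over $S_{n,d}$ or over all normalized subgroups. Indeed, let $\lambda$ be normalized and take a pair whose monomials are exactly $N^\oplus_t(\lambda,x_i)$. By \eqref{eq:N} and Lemma \ref{lem:facet}, these monomials lie in some $N^\oplus_t(\lambda',x_{i'})$ with $\lambda'\in S_{n,d}$. The same holds for $N^+_t$.
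\end{remark}

\section{A method to locate walls}

In a given coordinate system one does not need the whole of $S_{n,d}$. It suffices to list the facets of $\Gamma(X)$ and to see where $p_t(H)$ crosses them. For example, for the cuspidal cubic $X=\{x_0^2x_2+x_1^3=0\}$ the inequalities of the facets are
\[
y_0\geq0,\qquad y_2\leq1,\qquad 4y_0+y_1-5y_2\geq3.
\]
A line $H$ which misses the cusp has $i(H)=2$, so $p_t(H)=(1+\frac t3,1+\frac t3,1-\frac{2t}3)$. The last inequality becomes $5t\geq3$, and the pair is $t$-unstable for $t<\frac35$. This value is the first positive wall for plane cubics \cite[Example 2.6]{La}.

\end{document}
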